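\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Effective mass in a strong magnetic field]{The effective mass of a polaron\\ in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effective mass of the Fr\"ohlich polaron for motion along a homogeneous magnetic field $B$ as $B\to\infty$. For every fixed coupling constant $\alpha$ it is asymptotic to $\alpha^4(\ln B)^4/240$, which is the Landau--Pekar value. More generally, uniformly for bounded $\alpha$, it agrees asymptotically with the mass of the one-dimensional polaron with coupling $\frac14\alpha\ln B$, as suggested by the work of Kochetov, Leschke and Smondyrev. The main tool is an inequality of Cram\'er--Rao type that holds although the magnetic path measure is complex.
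\end{abstract}

\maketitle

\section{Introduction and main results}

An effective model of a quasi-particle should predict how the particle moves, and not only how much energy it has at rest. For the polaron, the relevant quantity is the effective mass. It is much harder to control than the energy. Without a magnetic field, the strong coupling formula of Landau and Pekar \cite{LP} from 1948 was proved only recently \cite{BS,Br}, four decades after the corresponding formula for the energy. In this paper we compute the mass in a strong magnetic field.

We use the units of Frank and Geisinger \cite{FG}. The Fr\"ohlich Hamiltonian acts in $L^2(\R^3)\otimes\F$, with $\F$ the bosonic Fock space over $L^2(\R^3)$, and is given by
$$
\mathfrak h=(-i\nabla+A)^2+\N-\int_{\R^3}v(k)\left(a_ke^{ik\cdot x}+a_k^*e^{-ik\cdot x}\right)dk\,,\qquad v(k)=\frac{\sqrt\alpha}{2\pi|k|}\,.
$$
Here $A(x)=(0,Bx_1,0)$, $\N=\int a_k^*a_k\,dk$ and $\alpha,B>0$. The sign of $v$ is immaterial. Let $P=\int k\,a_k^*a_k\,dk$ be the phonon momentum. The total momentum along the field, $-i\partial_3+P_3$, is conserved, and we write $E_B(p)$ for the bottom of the spectrum of $\mathfrak h$ when it has the value $p$. The function $E_B$ is even, minimal at $p=0$ and analytic near that point (Proposition \ref{pro:gs}). The \emph{effective mass} $m=m(\alpha,B)$ is defined by
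$$
E_B(p)=E_B(0)+\frac{p^2}{2m}+O(p^4)\,.
$$
The bare mass is $1/2$.

\begin{theorem}[Landau--Pekar formula]\label{thm:LP}
Let $B\to\infty$ with $\alpha>0$ fixed or, more generally, with $\alpha$ bounded and $\alpha\ln B\to\infty$. Then
$$
m(\alpha,B)=(1+o(1))\,\frac{\alpha^4}{240}\,(\ln B)^4\,.
$$
\end{theorem}

The second theorem covers all bounded couplings. It involves the \emph{one-dimensional polaron} of Gross \cite{Gr}, whose Hamiltonian at total momentum $p$ is
$$
h_\beta(p)=(p-P)^2+\N-\sqrt{\beta/\pi}\int_\R(a_k+a_k^*)\,dk\qquad\text{in }\F(L^2(\R))\,.
$$
Let $e_\beta(p)=\inf\spec h_\beta(p)$ and $m_1(\beta)=1/e_\beta''(0)$.

\begin{theorem}[Equivalence with the one-dimensional polaron]\label{thm:KLS}
Let $\alpha_0>0$ and put $\beta=\frac14\alpha\ln B$. Then, as $B\to\infty$, uniformly in $0<\alpha\le\alpha_0$,
$$
m(\alpha,B)=(1+o(1))\,m_1(\beta)\qquad\text{and}\qquad E_B(0)=B+e_\beta(0)+o(1+\beta^2)\,.
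$$
\end{theorem}

\begin{remark}
We obtain no rate of convergence. Motion across the field, that is, the cyclotron mass, is not considered here.
\end{remark}

Kochetov, Leschke and Smondyrev \cite{KLS} argued that a strong field turns the polaron into a one-dimensional one, with coupling proportional to $\alpha\ln B$. Frank and Geisinger \cite{FG} confirmed the consequence of this for the energy at fixed $\alpha$,
\begin{equation}\label{eq:FG}
E_B(0)=B-\frac{\alpha^2}{48}(\ln B)^2+O\big((\ln B)^{3/2}\big)\,.
\end{equation}
Ghanta \cite{Gh} extended \eqref{eq:FG} to a polaron bound by a Coulomb potential and found its limiting electron density. Analyticity of the energy and the mass in $\alpha$ and $B$ was studied by Gerlach and L\"owen \cite{GL,Lo}. We know of no earlier rigorous result on the size of $m$ as $B\to\infty$.

For $B=0$ and $\alpha\to\infty$, the divergence of the mass was proved by Lieb and Seiringer \cite{LS}. Lower bounds of increasing strength followed in \cite{BP,Se,BMSV}, the sharp upper bound in \cite{BS} and the sharp lower bound in \cite{Br}. Two things stand in the way of using these methods here. The proofs in \cite{BS,Br} rest on knowing the energy up to an error much smaller than the phonon energy, which is $1$, whereas the error in \eqref{eq:FG} diverges. The probabilistic proofs, which go back to Spohn \cite{Sp}, need a positive path measure, whereas the magnetic one is complex. The latter difficulty is not only technical, since Feynman's variational bound can fail in a magnetic field \cite{La}.

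The constant $1/240$ comes about as follows. Put $\beta=\frac14\alpha\ln B$. Along the field, the polaron has length $\beta^{-1}$ and is described by the functional $\int|u'|^2-2\int|u|^4$, with minimizer $f=2^{-1/2}\sech$. Its phonon cloud has the linear density $\varphi(y)^2=\frac12\beta^3\sech^4(\beta y)$. According to Landau and Pekar, the mass is the inertia of this cloud under a rigid translation, namely
$$
2\int_\R\varphi'(y)^2\,dy=\frac{16}{15}\,\beta^4=\frac{\alpha^4(\ln B)^4}{240}\,.
$$

Our proof uses the energy only to leading order. For the lower bound on $m$ we boost the ground state with a center of the phonon cloud. This idea is due to Brooks \cite{Br}. Our center is a maximum likelihood estimator built from the longitudinal phonon coordinates only, so it commutes with the large transverse kinetic energy.

For the upper bound we use a magnetic version of the point process of Mukherjee and Varadhan \cite{MV}, in the form developed in \cite{BP,Po,Po2}. Its weights are positive. The magnetic field enters through the determinant of a non-symmetric matrix, which correlates the points. The main new step, Proposition \ref{pro:main}, is to show that the bound on these correlations combines with the main term in such a way that the determinant cancels. What remains involves the longitudinal motion only.

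\bigskip

The plan is as follows. Section \ref{sec:basic} contains operator bounds and basic facts about the ground state. In Section \ref{sec:oned} we describe low energy states by the one-dimensional functional. Theorem \ref{thm:LP} is proved in Section \ref{sec:LP} and Theorem \ref{thm:KLS} in Section \ref{sec:KLS}. The proof of Proposition \ref{pro:main} is deferred to Section \ref{sec:main}.

\bigskip

\emph{Notation.} Throughout, $0<\alpha\le\alpha_0$ and $B$ is large. We put
$$
L=\ln B\,,\qquad\beta=\alpha L/4\,,\qquad\lambda=\max\{1,\beta\}\,,
$$
so that $\alpha L\le4\lambda\le CL$. Constants $C$ depend only on $\alpha_0$, unless a subscript indicates otherwise. We write $k=(k_\perp,k_3)\in\R^2\times\R$.


\section{Bounds on the interaction}\label{sec:basic}

\subsection{The fiber Hamiltonian}

We conjugate $\mathfrak h$ with $e^{ix\cdot P}$ and fix the momenta conjugate to $x_2$ and $x_3$. The first of them can be removed by a translation in $x_1$. This leads to the following operators in $L^2(\R)\otimes\F$. With $\Pi=(-i\partial_1,Bx_1)$ and $q\in\R^3$, let
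$$
D_q=|\Pi-P_\perp-q_\perp|^2-B+(P_3+q_3)^2\ge0\,,\qquad H_q=D_q+\N-a(v)-a^*(v)\,,
$$
where $a(g)=\int g(k)a_k\,dk$ for real $g$. For $q=(0,0,-p)$ we write $D(p)$ and $H(p)$, and we put $\K(p)=D(p)+\N+\lambda^2$. The argument $p=0$ is omitted. Then
$$
E_B(p)=B+E(p)\,,\qquad E(p)=\inf\spec H(p)\,.
$$
The unitary operator $U(q_\perp)=e^{i(q_1\Pi_2-q_2\Pi_1)/B}$ satisfies $U^*\Pi U=\Pi+q_\perp$. Hence $H_q$ is unitarily equivalent to $H(-q_3)$. We denote by $\Phi_0$ the product of the positive normalized ground state of $|\Pi|^2$ and the vacuum.

The next lemma adapts an estimate of Frank and Schlein \cite{FS}. For $\mu\ge1$ put
$$
\Lambda_\mu(g)=\sup_q\Big\|\int|g(k)|^2(D_{q+k}+\mu^2)^{-1}dk\Big\|\,.
$$
This quantity is monotone and subadditive in $|g|^2$.

\begin{lemma}\label{lem:Lambda}
For all $p$,
\begin{align}
\|a(g)\phi\|&\le\Lambda_\mu(g)^{1/2}\,\|(D(p)+\mu^2)^{1/2}\N^{1/2}\phi\|\,,\label{eq:op}\\
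|\la\phi,a(g)\phi\ra|&\le\Lambda_\mu(g)^{1/2}\,\la\phi,(D(p)+\N+\mu^2)\phi\ra\,.\label{eq:form}
\end{align}
Moreover, $\Lambda_\mu(g)\le\mu^{-2}\|g\|^2$ and, for $K,r>0$ and $g_r=v\,(1-e^{-r|k|^2})^{1/2}$,
\begin{equation}\label{eq:Lambda}
\Lambda_\mu(v\one_{|k|\ge K})\le\frac{C\alpha}\mu\ln\Big(2+\frac{B+\mu^2}{K^2}\Big)\,,\qquad
\Lambda_\mu(g_r)\le\frac{C\alpha}\mu\big(r(B+\mu^2)\big)^{1/4}\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $a_kD_q=D_{q+k}a_k$, we have
$$
a(g)\phi=\int g(k)(D_{q+k}+\mu^2)^{-1/2}a_k(D_q+\mu^2)^{1/2}\phi\,dk\,.
$$
The Schwarz inequality gives \eqref{eq:op}. Writing $a(g)=(\N+1)^{1/2}a(g)\N^{-1/2}$ we obtain \eqref{eq:form}.

We use the identity $\int U(k_\perp)TU(k_\perp)^*dk_\perp=2\pi B\tr T$ with $T=e^{-t(|\Pi|^2-B)}$, whose trace is $(1-e^{-2Bt})^{-1}\le1+1/(2Bt)$. After integrating over $k_3$ we find
$$
\Big\|\int e^{-r|k|^2}e^{-tD_{q+k}}dk\Big\|\le Ct^{-1/2}\min\{r^{-1},B+t^{-1}\}\,.
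$$
We multiply by $e^{-t\mu^2}$ and integrate over $t>0$. The first bound in \eqref{eq:Lambda} then follows from $|k|^{-2}\one_{|k|\ge K}\le2\int_0^\infty e^{-r(K^2+|k|^2)}dr$. The second follows from $g_r^2=\frac{\alpha}{4\pi^2}\int_0^re^{-r'|k|^2}dr'$ and $\min\{a,b\}\le a^{3/4}b^{1/4}$.
\end{proof}

Splitting $v$ at $|k|=\mu$ we get $\Lambda_\mu(v)\le C\lambda/\mu$. Hence $H(p)$ is defined as a form on the form domain of $\K$, which does not depend on $p$. Let $E=\inf_pE(p)$. Taking for $\mu$ a large multiple of $\lambda$, and using $\la\Phi_0,H\Phi_0\ra=0$, we find $-C\lambda^2\le E\le0$ and
\begin{equation}\label{eq:coer}
C^{-1}\K(p)\le H(p)-E+\lambda^2\le C\K(p)\,.
\end{equation}

\subsection{The ground state}

In the \emph{mixed representation} a phonon has coordinates $(z,k_2,y)$, where $z$ and $y$ are conjugate to $k_1$ and $k_3$. Thus $y$ is its longitudinal position relative to the electron. The function $v$ becomes
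$$
\tilde v(z,k_2,y)=\frac{\sqrt\alpha}{2\pi}\,\frac{e^{-|k_2|\sqrt{z^2+y^2}}}{\sqrt{z^2+y^2}}>0\,.
$$
Moreover, $\Pi_1-P_1$ and $P_3$ are $-i$ times real directional derivatives, and $\Pi_2-P_2$ is a multiplication operator. Therefore
\begin{equation}\label{eq:dia}
\la|\phi|,H|\phi|\ra\le\la\phi,H(p)\phi\ra\,.
\end{equation}
The integral defining $\la\phi,a(v)\phi\ra$ converges absolutely on the form domain, by \eqref{eq:form} for $|\phi|$ and Fatou's lemma.

Results like the following one are contained in \cite{Lo}. We include a proof.

\begin{proposition}\label{pro:gs}
We have $E=E(0)$, and $E$ is a simple isolated eigenvalue of $H$. The normalized eigenvector $\psi$ can be chosen non-negative in the mixed representation, and $\la\Phi_0,\psi\ra>0$. The function $E(p)$ is even, and analytic near $p=0$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:dia}, and evenness follows by reflection.

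To locate the essential spectrum we follow Fr\"ohlich \cite{Fr}. By Lemma \ref{lem:Lambda}, $H_q$ is a norm resolvent limit, uniformly in $q$, of operators in which $v$ is replaced by a compactly supported $g\in L^2$. Fix such a $g$ and divide $\R^3$ into cubes of side $\epsilon$. Replace $g$ by its averages over the cubes, and in the definition of $P$ replace $k$ by the center of its cube. This changes $P$ by at most $C\epsilon\N$, and $\N$ is bounded relative to all operators involved. So the resolvent changes by $o(1)$ as $\epsilon\to0$, uniformly in $q$.

The resulting operator $H^\epsilon_q$ conserves the number of phonons orthogonal to the indicator functions of the finitely many cubes meeting the support of $g$. Where this number is zero, it has compact resolvent. Elsewhere it is at least $1+\inf_{q'}\inf\spec H^\epsilon_{q'}$, because the remaining phonons only shift $q$. In the limit we see that the spectrum of $H$ below $E+1$ is discrete.

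Let $\phi=(\phi_n)_{n\ge0}$ be a non-negative ground state. If $\phi_{n-1}=0$, the eigenvalue equation gives $a(v)\phi_n=0$, and so $\phi_n=0$. Hence $\phi_0\ne0$. Since $(|\Pi|^2-B-E+1)\phi_0\ge\phi_0$, we get $\phi_0>0$ almost everywhere. By \eqref{eq:dia}, the positive and negative parts of a real ground state are ground states or zero. They cannot both have strictly positive vacuum components, so one of them vanishes. This gives simplicity and $\la\Phi_0,\psi\ra>0$. Finally, $H(p)=H-2pP_3+p^2$ is an analytic family of type (B) \cite{Ka}.
\end{proof}

\begin{lemma}\label{lem:tail}
For $k\in\R$ we have $\|(H(k)-E+1)^{-1}\psi\|\le C\lambda^2k^{-2}$.
\end{lemma}

\begin{proof}
Put $T=H(k)-E+\lambda^2$. We first show that
\begin{equation}\label{eq:avphi}
\|a(v)\phi\|\le C\|T\phi\|\,.
\end{equation}
With $S=S(\N)=\min\{\N,n\}^{1/2}$ we have
$$
\la S\phi,TS\phi\ra=\re\la S^2\phi,T\phi\ra+\re\la\phi,(S(\N+1)-S(\N))^2a(v)\phi\ra\,.
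$$
As in \eqref{eq:form}, the last term is at most $C\la\phi,T\phi\ra\le C\|T\phi\|^2$. By \eqref{eq:coer}, $\|S^2\phi\|^2\le C\la S\phi,TS\phi\ra$. Hence $\la S\phi,TS\phi\ra\le C\|T\phi\|^2$. We let $n\to\infty$ and use \eqref{eq:op} and \eqref{eq:coer} to obtain \eqref{eq:avphi}.

Now let $\phi=(H(k)-E+1)^{-1}\psi$ and $\zeta=(H(k)-E+1)^{-1}\phi$. Then $\la\zeta,\psi\ra=\|\phi\|^2$, $\|\zeta\|\le\|\phi\|$, $\|T\zeta\|\le\lambda^2\|\phi\|$ and $\la\zeta,\K(k)\zeta\ra\le C\lambda^2\|\phi\|^2$. As forms,
$$
k^2=H(k)-H+2(k-P_3)P_3+2P_3^2\,.
$$
Together with $H\psi=E\psi$ this gives
\begin{align*}
k^2\|\phi\|^2={}&\la(H(k)-E)\zeta,\psi\ra+2\la(k-P_3)\zeta,P_3\psi\ra+2\la\zeta,(E-D_\perp-\N)\psi\ra\\
&+2\la\zeta,a(v)\psi\ra+2\la a(v)\zeta,\psi\ra\,,
\end{align*}
where $D_\perp=|\Pi-P_\perp|^2-B$. By \eqref{eq:coer} and \eqref{eq:avphi}, each term is at most $C\lambda^2\|\phi\|$.
\end{proof}

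\subsection{Reduction to one dimension}

Let $0<\delta\le1$ and let $\chi$ be the centered Gaussian probability density on $\R$ with standard deviation $\delta/\lambda$. Put $\hat\chi(k_3)=e^{-\delta^2k_3^2/2\lambda^2}$, $K=\sqrt B/L$ and
$$
w(k)=\frac{\sqrt\alpha}{2\pi|k_\perp|}\,\one_{\lambda\le|k_\perp|\le K}\,\hat\chi(k_3)=\sqrt{\beta'/\pi}\;w_\perp(k_\perp)\,\hat\chi(k_3)\,.
$$
Here $\|w_\perp\|_{L^2(\R^2)}=1$ and $\beta'=\frac\alpha2\ln(K/\lambda)$. Note that $\beta'\le\beta$ and $\beta'/\beta\to1$ as $B\to\infty$.

\begin{lemma}\label{lem:red}
For all $p$,
$$
|\la\phi,a(v-w)\phi\ra|\le\Big(C\sqrt\delta+C_\delta\sqrt{L^{-1}\ln L}\Big)\la\phi,\K(p)\phi\ra\,.
$$
\end{lemma}

\begin{proof}
We write $v-w=v_1+v_2+v_3$ with $v_1=v\one_{|k_\perp|>K}$ and $v_2=v\one_{|k_\perp|\le K}(1-\hat\chi)$. By \eqref{eq:Lambda}, $\Lambda_\lambda(v_1)\le CL^{-1}\ln L$. Since $(|k_\perp|^{-1}-|k|^{-1})^2\le|k_\perp|^{-2}-|k|^{-2}$,
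$$
\|v_3\|^2\le\frac\alpha{4\pi}\int\hat\chi(k_3)^2\Big(\ln\big(1+\lambda^2/k_3^2\big)+\ln\big(1+k_3^2/\lambda^2\big)\Big)dk_3\le C_\delta\,\alpha\lambda\,,
$$
so $\Lambda_\lambda(v_3)\le C_\delta/L$. To these two terms we apply \eqref{eq:form}.

For $v_2$ we use the commutator method of Lieb and Yamazaki \cite{LY}. The identity $a(g)=[a(g/k_3),P_3-p]$ implies
\begin{equation}\label{eq:LY}
|\la\phi,a(g)\phi\ra|\le\|g/k_3\|\,\la\phi,\K(p)\phi\ra\,.
\end{equation}
Finally,
$$
\|v_2/k_3\|^2=\frac\alpha{4\pi}\int\ln\big(1+K^2/k_3^2\big)\frac{(1-\hat\chi(k_3))^2}{k_3^2}\,dk_3\le\frac{C\alpha L\delta}\lambda\le C\delta\,.\qedhere
$$
\end{proof}


\section{The one-dimensional functional}\label{sec:oned}

In this section $B\to\infty$ and $\beta\to\infty$ along a sequence, so that $\lambda=\beta$. We let $\delta\to0$ so slowly that $\delta\beta^2\to\infty$ and the coefficient in Lemma \ref{lem:red} is $o(1)$.

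\subsection{Stability}

Let $f=2^{-1/2}\sech$ and $\varrho_*=2f^4=\frac12\sech^4$. We use the following classical facts \cite{Na,CL}. The minimum of $\int|u'|^2-2\int|u|^4$ over $u\in H^1(\R)$ with $\|u\|=1$ is $-1/3$. Up to translations and constant phases, every minimizing sequence converges to $f$ in $H^1$.

For $0\le\varrho\in L^1(\R)$ put
$$
\mathcal P_\varrho[u]=\int|u'|^2-2\int\sqrt{2\varrho}\,|u|^2+\Big(\int\varrho+\frac13\Big)\|u\|^2\,.
$$
If $\varrho\ne0$, its \emph{center} is the unique zero of the decreasing function $\xi\mapsto\int\tanh(x-\xi)\varrho(x)\,dx$. For $\varrho=\varrho_*$ this function vanishes at $0$, with slope $-8/15$. Hence, for small $\eta$,
\begin{equation}\label{eq:center}
\|\varrho-\varrho_*(\cdot-z)\|_1\le\eta\quad\text{implies that the center is within }C\eta\text{ of }z\,.
\end{equation}

\begin{lemma}\label{lem:stab}
We have $\mathcal P_\varrho\ge0$. For every $\eta>0$ there is a $c>0$ such that, if $\varrho$ has center $0$ and $\mathcal P_\varrho[u]<c\|u\|^2$, then $\|\varrho-\varrho_*\|_1\le\eta$ and $\operatorname{dist}_{L^2}(u,\mathbb Cf)\le\eta\|u\|$.
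\end{lemma}

\begin{proof}
For $\|u\|=1$,
$$
\mathcal P_\varrho[u]=\Big(\int|u'|^2-2\int|u|^4+\frac13\Big)+\big\|\sqrt\varrho-\sqrt2\,|u|^2\big\|^2\,.
$$
If this tends to zero along a sequence, then $e^{i\theta_n}u_n(\cdot+z_n)\to f$ in $H^1$ and $\varrho_n(\cdot+z_n)\to\varrho_*$ in $L^1$ for suitable $\theta_n,z_n$. By \eqref{eq:center}, $z_n\to0$.
\end{proof}

\subsection{States of low energy}

Let $Y=(y_1,\dots,y_n)$ be the longitudinal phonon coordinates. All other variables, including $x_1$, will be called transverse. We define the rescaled phonon density
$$
\varrho_Y(x)=\beta^{-3}\sum_{j=1}^n\chi(x/\beta-y_j)\,.
$$
Each phonon contributes a Gaussian of mass $\beta^{-2}$ and width $\delta$, so $\N=\beta^2\int\varrho_Y$. The following pointwise bound takes the place of the coherent state argument of Lieb and Thomas \cite{LT} used in \cite{FG}.

\begin{lemma}\label{lem:BO}
Uniformly in $p$ and $\phi$,
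$$
|\la\phi,a(v)\phi\ra|\le\beta^2\la\phi,\sqrt{2\varrho_Y(0)}\,\phi\ra+o(1)\la\phi,\K(p)\phi\ra\,.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:red} we may replace $v$ by $w$, which in terms of $y$ reads $\sqrt{2\beta'}\,w_\perp\,\chi(y)$. Let $s(Y)$ be the norm of $\phi$ in the transverse variables. Then
$$
|\la\phi,a(w)\phi\ra|\le\sqrt{2\beta}\sum_n\sqrt{n+1}\iint\chi(y)\,s(Y)\,s(Y,y)\,dy\,dY\,.
$$
Put $n_Y=\sum_j\chi(y_j)=\beta^3\varrho_Y(0)$ and $\theta(Y)=(n_Y+\|\chi\|_\infty)^{1/2}\ge n_{(Y,y)}^{1/2}$. We insert
$$
2\sqrt{n+1}\,s(Y)s(Y,y)\le\theta(Y)s(Y)^2+(n+1)\,n_{(Y,y)}^{-1/2}\,s(Y,y)^2\,.
$$
In the first term we integrate over $y$. In the second we use the symmetry of $s$ to replace $(n+1)\chi(y)$ by $n_{(Y,y)}$. The result is
$$
|\la\phi,a(w)\phi\ra|\le\sqrt{2\beta}\,\big\la\phi,\big(n_Y^{1/2}+\|\chi\|_\infty^{1/2}\big)\phi\big\ra\,.
$$
It remains to note that $\beta\|\chi\|_\infty\le\beta^2/\delta=o(\beta^4)$.
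\end{proof}

For $n\ge1$ let $X=X(Y)$ be the center of $\varrho_Y$, and put
$$
\varrho_Y^0=\varrho_Y(\cdot+X)\,,\qquad d_0(Y)=\|\varrho^0_Y-\varrho_*\|_1\,.
$$
We decompose the $n$-phonon configuration space into \emph{lines}, on which the transverse variables are fixed and $Y$ moves in the direction $(1,\dots,1)$. Along a line, $X$ is a coordinate, $\varrho_Y^0$ and $d_0$ are constant, and $\varrho_Y(0)=\varrho^0_Y(-X)$. Moreover $P_3=-i\partial$, where $\partial=\sum_j\partial_{y_j}=\beta\partial_X$.

Let $Q_p$ be the orthogonal projection onto the functions that, on each line, are multiples of $e^{ipX/\beta}f(X)$. On the vacuum sector we put $Q_p=0$, $X=0$ and $d_0=\|\varrho_*\|_1=2/3$.

\begin{proposition}\label{pro:low}
We have $E=-\beta^2/3+o(\beta^2)$. For every $\eta>0$ there is a $c>0$ such that, for large $B$ and all $p$, every normalized $\phi$ with $\la\phi,(H(p)-E)\phi\ra\le c\beta^2$ satisfies
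$$
\|(1-Q_p)\phi\|\le\eta\qquad\text{and}\qquad\|\one_{d_0>\eta}\,\phi\|\le\eta\,.
$$
\end{proposition}

\begin{proof}
Pekar's upper bound, evaluated in \cite[Theorem 1.2 and the subsequent remark]{FG}, gives $E\le-(1-o(1))\frac{\alpha^2}{48}\ln^2(B/\alpha^2)$ as $B/\alpha^2\to\infty$. Hence $E\le-\beta^2/3+o(\beta^2)$. Let
$$
\mathcal B_p=\beta^{-2}(p-P_3)^2-2\sqrt{2\varrho_Y(0)}+\int\varrho_Y+\frac13\,.
$$
If $\phi=e^{ipX/\beta}u(-X)$ on a line, then the form of $\mathcal B_p$ on that line is $\mathcal P_{\varrho_Y^0}[u]$. On the vacuum sector, $\mathcal B_p\ge1/3$. By Lemma \ref{lem:BO} and \eqref{eq:coer},
$$
0\le\beta^2\mathcal B_p\le H(p)+\frac{\beta^2}3+o(1)\K(p)\le2(H(p)-E)+\Big(E+\frac{\beta^2}3\Big)+o(\beta^2)\,.
$$
Taking the expectation in $\psi$ gives the lower bound on $E$. For $\phi$ as in the statement we get $\la\phi,\mathcal B_p\phi\ra\le2c+o(1)$.

Let $c'\le1/3$ be the constant from Lemma \ref{lem:stab} for $\eta/2$. The vacuum sector and the lines with $\mathcal P_{\varrho^0_Y}[u]\ge c'\|u\|^2$ carry at most $(2c+o(1))/c'$ of the mass of $\phi$. On all other lines Lemma \ref{lem:stab} applies. The claim follows for small $c$.
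\end{proof}

\subsection{Exponential concentration}

We define a positive measure $J$ on pairs $(Y,y)$ by
$$
\int\Theta\,dJ=\sum_n\sqrt{n+1}\int\Theta(Y,y)\,\psi_n\,\tilde v\,\psi_{n+1}\,.
$$
The integral is over all variables in the mixed representation, and $\tilde v$ is evaluated at the additional phonon, whose longitudinal coordinate is $y$. The total mass of $J$ is $\la\psi,a(v)\psi\ra\le C\beta^2$.

Let $G(Y)$ be a bounded symmetric function with $\partial G$ bounded. Testing the eigenvalue equation with $|G|^2\psi$ and using that $\psi$ is real, we obtain
\begin{equation}\label{eq:gsr}
\la G\psi,(H(p)-E)G\psi\ra=\la\psi,|(p+i\partial)G|^2\psi\ra+\int|G(Y,y)-G(Y)|^2\,dJ\,.
\end{equation}
We measure the distance of the cloud from its classical shape by
$$
d(Y)=\inf_{z\in\R}\Big(\|\varrho_Y-\varrho_*(\cdot-z)\|_1+\beta^{-2}|z|\Big)\le d_0(Y)+\beta^{-2}|X|\,.
$$

\begin{lemma}\label{lem:agmon}
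For every $\eta>0$ there is a $c>0$ such that, for large $B$,
$$
\la\psi,\one_{d\ge2\eta}\,\psi\ra+\int\one_{d(Y)\ge2\eta}\,dJ\le e^{-c\beta^2}\,.
$$
\end{lemma}

\begin{proof}
We have $|d(Y,y)-d(Y)|\le\beta^{-2}$ and $|\partial d|\le\beta^{-1}$. For $0<\theta\le1$, the function $G=\exp(\theta\beta^2\min\{d,2\eta\})$ therefore satisfies
$$
|\partial G|\le\theta\beta G\,,\qquad|G(Y,y)-G(Y)|^2\le2\theta^2G(Y)G(Y,y)\,.
$$
By \eqref{eq:form} and \eqref{eq:coer},
\begin{equation}\label{eq:GG}
\int G(Y)G(Y,y)\,dJ=\la G\psi,a(v)G\psi\ra\le C\la G\psi,(H-E+\beta^2)G\psi\ra\,.
\end{equation}
Inserting this into \eqref{eq:gsr}, we obtain $\la G\psi,(H-E)G\psi\ra\le C\theta^2\beta^2\|G\psi\|^2$ for small $\theta$.

Note that $\|\one_{|X|>\eta\beta^2/2}\,Q_0\|\to0$. If $\theta$ is small enough, depending on $\eta$, Proposition \ref{pro:low} thus shows that half of the mass of $G\psi$ lies in $\{d\le\eta\}$. Hence $\|G\psi\|^2\le2e^{2\theta\eta\beta^2}$, and \eqref{eq:GG} is at most $C\beta^2e^{2\theta\eta\beta^2}$. On $\{d(Y)\ge2\eta\}$ both $G(Y)^2$ and $G(Y)G(Y,y)$ are at least $e^{4\theta\eta\beta^2-1}$. This proves the lemma.
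\end{proof}


\section{Proof of Theorem \ref{thm:LP}}\label{sec:LP}

We have to show that $m=(\frac{16}{15}+o(1))\beta^4$ in the setting of Section \ref{sec:oned}. At this point $m=\infty$ has not yet been excluded.

\subsection{The lower bound}

Let $F(Y)$ be real and symmetric, with $\partial F$ bounded. We apply \eqref{eq:gsr} to $G=e^{ipF}$, divide by $p^2$ and let $p\to0$. This gives
\begin{equation}\label{eq:dirichlet}
\frac1{2m}\le\la\psi,(1-\partial F)^2\psi\ra+\int|F(Y,y)-F(Y)|^2\,dJ\,.
\end{equation}
We choose $F=\Xi/\beta$, where $\Xi=\Xi(Y)$ is the unique solution of
\begin{equation}\label{eq:Xi}
\int\tanh(x-\Xi)\,\varrho_Y(x)\,dx=\beta^{-3}\,\Xi\,.
\end{equation}
Since $(\ln\varrho_*)'=-4\tanh$, this is a regularized likelihood equation for the position of the cloud.

Put $I_Y(\xi)=\int\sech^2(x-\xi)\varrho_Y(x)\,dx$ and $\Xi'=\Xi(Y,y)$. We differentiate \eqref{eq:Xi} along a line, and we subtract the equations for $\Xi'$ and $\Xi$. This yields
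\begin{equation}\label{eq:incr}
1-\partial F=\frac{\beta^{-3}}{I_Y(\Xi)+\beta^{-3}}\,,\qquad\int_\Xi^{\Xi'}\big(I_Y(\xi)+\beta^{-3}\big)\,d\xi=\beta^{-2}t\,,
\end{equation}
where $t$ is a Gaussian average, of width $\delta$, of $\tanh$ around $\beta y-\Xi'$. In particular, $0\le\partial F\le1$ and $|F(Y,y)-F(Y)|\le1$ everywhere.

Fix a small $\eta>0$ and suppose that $d(Y)<2\eta$. Then there is a $z$ with $\|\varrho_Y-\varrho_*(\cdot-z)\|_1<2\eta$ and $\beta^{-3}|z|<2\eta$. As in \eqref{eq:center}, both $X$ and $\Xi$ are within $C\eta$ of $z$. Consequently $I_Y(\xi)=\frac8{15}+O(\eta)$ for $|\xi-\Xi|\le\eta$. With $h(Y)=\tanh\Xi(Y)$, we infer from \eqref{eq:incr} that, for large $B$,
$$
1-\partial F\le C\beta^{-3}\,,\qquad|\Xi'-\Xi|\le\beta^{-2}\Big(\tfrac{15}8|h(Y)|+C\min\{1,\beta|y|\}+C\eta\Big)\,.
$$
By Lemma \ref{lem:agmon}, the remaining configurations contribute at most $e^{-c\beta^2}$ to \eqref{eq:dirichlet}. Therefore
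\begin{equation}\label{eq:low1}
\frac1{2m}\le\beta^{-6}\Big(\frac{225}{64}\int h(Y)^2\,dJ+C\int\min\{1,\beta|y|\}\,dJ+C\eta\beta^2\Big)\,.
\end{equation}

Since $\iint\tilde v^2\,dz\,dk_2=\alpha/(2\pi^2y^2)$, the second integral satisfies
$$
\int\min\{1,\beta|y|\}\,dJ\le\|\tilde v\min\{1,\beta|y|\}\|\,\|\N^{1/2}\psi\|\le C\sqrt{\alpha\beta}\,\beta=o(\beta^2)\,.
$$
In the first integral we may replace $h(Y)^2$ by $h(Y)h(Y,y)$ with an error $O(1)$, by the bound on $|\Xi'-\Xi|$ and Lemma \ref{lem:agmon}. Since $|h|\le1$ and $|\partial h|\le\beta$, we have $\la h\psi,\K h\psi\ra\le C\beta^2$. So Lemma \ref{lem:BO} gives
\begin{equation}\label{eq:low2}
\int h(Y)^2\,dJ\le\la h\psi,a(v)h\psi\ra+C\le\beta^2\la\psi,h^2\sqrt{2\varrho_Y(0)}\,\psi\ra+o(\beta^2)\,.
\end{equation}

Next we replace $\sqrt{2\varrho_Y(0)}$ by $\sech^2X$. If $\psi=u(-X)$ on a line, then
$$
\int\Big|\sqrt{2\varrho_Y^0}-\sech^2\Big|\,|u|^2\le\sqrt{2d_0}\,\|u\|_4^2\le\sqrt{2d_0}\,\|u\|^{3/2}\|u'\|^{1/2}\,.
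$$
By H\"older's inequality, the total error is at most $C\la\psi,d_0^{2/3}\psi\ra^{3/4}\|\beta^{-1}P_3\psi\|^{1/2}$. This tends to zero. Indeed, $d_0\to0$ in probability by Proposition \ref{pro:low}, and $d_0\le\beta^{-2}\N+1$ has bounded expectation.

Finally, $h=\tanh X+O(\eta)$ where $d<2\eta$, and $\|(1-Q_0)\psi\|\to0$. Hence
$$
\la\psi,h^2\sqrt{2\varrho_Y(0)}\,\psi\ra\le\int\tanh^2\sech^2f^2+C\eta+o(1)=\frac2{15}+C\eta+o(1)\,.
$$
We insert this into \eqref{eq:low2} and \eqref{eq:low1}. As $\eta$ is arbitrary, $\limsup\beta^4/(2m)\le\frac{225}{64}\cdot\frac2{15}=\frac{15}{32}$. This is the lower bound.

\subsection{The upper bound}

For $k\in\R$ and $s>0$ let
$$
M(k)=\la\psi,(H(k)-E+1)^{-3}\psi\ra\,,\qquad\ell(s)=\int_s^\infty e^{-t}\,\frac{dt}t\le1+\ln_+\frac1s\,.
$$
The following inequality does not require $\beta$ to be large.

\begin{proposition}\label{pro:main}
For every $r_0>0$,
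$$
\Big(1-\frac1{2m}-C\alpha\lambda(r_0B)^{1/4}\Big)_+^2\le\frac1m\cdot\frac\alpha{2\pi}\int_\R k^2\,\ell(r_0k^2)\,M(k)\,dk\,.
$$
\end{proposition}

We prove it in Section \ref{sec:main} and apply it now with $r_0=B^{-1}L^{-8}$. Then $\alpha\lambda(r_0B)^{1/4}\le C/L$ and $\ell(r_0k^2)\le(1+o(1))L+2\ln_+|k|^{-1}$. By Lemma \ref{lem:tail},
\begin{equation}\label{eq:Mtail}
M(k)\le\min\{1,C\lambda^4k^{-4}\}\,.
\end{equation}
It follows that $m$ is finite and, for all $\beta$,
\begin{equation}\label{eq:rough}
m\le C\lambda^4\,.
\end{equation}
If $\beta\to\infty$, then $m\to\infty$ by the lower bound, and we get
\begin{equation}\label{eq:up1}
m\le(1+o(1))\,\frac{2\beta^4}\pi\int_\R k^2M(\beta k)\,dk+C\,.
\end{equation}

Fix $k$ and let $\phi$ be a unit vector in the spectral subspace $\{H(\beta k)-E\le\beta\}$. By Proposition \ref{pro:low}, uniformly in $\phi$,
$$
|\la\phi,\psi\ra|\le\|Q_{\beta k}Q_0\|+o(1)=\Big|\int f(x)^2e^{ikx}dx\Big|+o(1)\,.
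$$
The complementary subspace contributes at most $\beta^{-3}$ to $M(\beta k)$. Therefore
$$
\limsup M(\beta k)\le\Big|\int f(x)^2e^{ikx}dx\Big|^2\,.
$$
By \eqref{eq:Mtail}, Fatou's lemma and Plancherel's theorem,
$$
\limsup\int k^2M(\beta k)\,dk\le2\pi\int\big((f^2)'\big)^2=\frac{8\pi}{15}\,.
$$
With \eqref{eq:up1} we conclude that $\limsup m/\beta^4\le16/15$. This proves Theorem \ref{thm:LP}.\qed


\section{Proof of Theorem \ref{thm:KLS}}\label{sec:KLS}

Proposition \ref{pro:gs} holds for $h_\beta$ as well, with the same proof. Here one uses the position representation, with a Gaussian cutoff, for $e_\beta(p)\ge e_\beta(0)$, and the momentum representation for simplicity. By perturbation theory, $e_\beta(0)$ and $e_\beta''(0)$ are continuous in $\beta\ge0$. It suffices to consider sequences with $B\to\infty$ along which $\beta$ has a limit $\beta_0\in[0,\infty]$.

\subsection{Bounded effective coupling}

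Let $\beta_0<\infty$. For a family of operators $T(p)$ with min-max values $\mu_j(T(p))$, put
$$
\mathsf e_j(p)=\min\Big\{\mu_j(T(p)),\ 1+\inf_{p'}\mu_1(T(p'))\Big\}\,,\qquad j=1,2\,.
$$
For the families below, these numbers change little if the resolvents change little in norm, uniformly in $p$. They do not change if we discard a reducing subspace on which $T(p)\ge1+\inf_{p'}\mu_1(T(p'))$ for all $p$. We fix a small $\delta$ and pass from $H(p)$ to $h_{\beta_0}(p)$ in four steps.

\emph{Step 1.} We replace $v$ by $w$. By Lemma \ref{lem:red} and \eqref{eq:coer}, this changes $\mathsf e_j$ by $O(\sqrt\delta)+o(1)$. Phonons with $|k_\perp|>K$ now cost energy $1$ and only shift $q$ in $H_q$. So we may discard all states containing them. Then $|P_\perp|\le K\N$.

\emph{Step 2.} We conjugate with $U(P_\perp)$. The free part becomes
$$
H_0=|\Pi|^2-B+(p-P_3)^2+\N\,,
$$
and $a_k$ becomes $V_ka_k$ with $V_k=U(P_\perp)^*U(P_\perp+k_\perp)$. By the Weyl relations, $V_k$ equals $U(k_\perp)$ times the phase $e^{\pm i(k_1P_2-k_2P_1)/2B}$. So for $|k_\perp|\le K=\sqrt B/L$,
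$$
\|(V_k^*-1)\phi\|\le\frac{CK}B\big(K\|\N\phi\|+\||\Pi|\phi\|\big)\le\frac CL\,\|(H_0+1)\phi\|\,.
$$
Hence
$$
\Big|\int w(k)\la\phi,(V_k-1)a_k\phi'\ra\,dk\Big|\le\frac CL\,\|w\|\,\|(H_0+1)\phi\|\,\|\N^{1/2}\phi'\|\,.
$$
Since $\|w\|$ stays bounded, $H_0$ is uniformly bounded relative to the Hamiltonians with and without the factors $V_k$. Replacing $V_k$ by $1$ therefore changes the resolvent by $o(1)$.

\emph{Step 3.} In $H_0-a(w)-a^*(w)$, the excited states of $|\Pi|^2$ and the phonons orthogonal to $w_\perp\otimes L^2(\R)$ decouple. They cost energy at least $1$ and can be discarded. What remains is the one-dimensional polaron with coupling function $\sqrt{\beta'/\pi}\,\hat\chi$.

\emph{Step 4.} We replace $\hat\chi$ by $1$ and $\beta'$ by $\beta_0$. By the one-dimensional versions of \eqref{eq:LY} and \eqref{eq:form}, the error is $O(\sqrt\delta)+o(1)$.

Since $\delta$ is arbitrary, the numbers $\mathsf e_j(p)$ for $H(p)$ converge to those for $h_{\beta_0}(p)$. Thus $E(p)\to e_{\beta_0}(p)$ for small $p$, and the spectral gap of $H$ stays away from zero. Moreover $P_3^2\le C(H-E+\lambda^2)$. By analytic perturbation theory \cite{Ka}, the functions $E(p)$ are therefore analytic and uniformly bounded in a fixed complex disc around $0$. Vitali's theorem gives $E''(0)\to e_{\beta_0}''(0)$, and the limit is positive by \eqref{eq:rough}. Hence
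\begin{equation}\label{eq:conv}
m(\alpha,B)\to m_1(\beta_0)<\infty\,,\qquad E\to e_{\beta_0}(0)\,.
\end{equation}
This proves the theorem for $\beta_0<\infty$.

\subsection{Large effective coupling}

Let $\beta_n\to\infty$. By \eqref{eq:conv} we can choose $B_n\to\infty$ and $\alpha_n=4\beta_n/\ln B_n\le\alpha_0$ such that the corresponding $m$ and $E$ are within $1$ of $m_1(\beta_n)$ and $e_{\beta_n}(0)$. Theorem \ref{thm:LP} and Proposition \ref{pro:low} then show that
$$
m_1(\beta)\sim\tfrac{16}{15}\beta^4\qquad\text{and}\qquad e_\beta(0)\sim-\tfrac13\beta^2\qquad\text{as }\beta\to\infty\,.
$$
By the same two results, $m$ and $E$ have these asymptotics along every sequence with $\beta_0=\infty$. This proves Theorem \ref{thm:KLS}.\qed


\section{Proof of Proposition \ref{pro:main}}\label{sec:main}

We expand the semigroup on a time interval $[0,T]$ in diagrams with positive weights, and we identify $1/(2m)$ with the resistance per unit length of a random network. The resistance is then bounded from below by a single application of the Schwarz inequality.

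\subsection{A positive expansion}

A \emph{phonon line} is a triple $\omega=(s,t,r)$ with $0<s<t<T$ and $r>0$. We write $\tau=t-s$ and $\one_\omega=\one_{[s,t]}\in L^2(0,T)$, and we put
$$
\nu(d\omega)=\frac\alpha{4\sqrt\pi}\,e^{-\tau}\,ds\,dt\,dr\,,\qquad(\Gamma\varphi)(t)=2B\int_0^te^{-2B(t-t')}\varphi(t')\,dt'\,.
$$
The operator $\Gamma$ is real, and $\|\Gamma\|\le1$ by Young's inequality. For a configuration $\xi=(\omega_1,\dots,\omega_n)$ we write $\one_i=\one_{\omega_i}$ and define
$$
\mathsf S_{ij}=r_i\delta_{ij}+\la\one_i,\one_j\ra\,,\qquad\mathsf G_{ij}=r_i\delta_{ij}+\la\one_i,(1-\Gamma)\one_j\ra\,,\qquad W(\xi)=\frac1{\sqrt{\det\mathsf S}\;\det\mathsf G}\,.
$$
The matrix $\mathsf G$ is not symmetric. But it is real with positive definite symmetric part, so $W>0$. We also need the non-negative symmetric bilinear form $R=R_\xi$ on real $L^2(0,T)$ given by
\begin{equation}\label{eq:R}
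R(\varphi,\varphi)=\min_{j\in\R^n}\Big(\Big\|\varphi-\sum_ij_i\one_i\Big\|^2+\sum_ir_ij_i^2\Big)\,.
\end{equation}

For a step function $q:[0,T]\to\R^3$, let $Z[q]$ be the expectation in $\Phi_0$ of the time-ordered exponential of $-\int_0^TH_{q(t)}dt$. Put $Z_T=Z[0]$.

\begin{lemma}\label{lem:exp}
The measure $Z_T^{-1}\sum_n\frac1{n!}W\,\nu^{\otimes n}$ is a probability measure on configurations. Its expectation $\EE$ satisfies, for real step functions $\varphi$ and phonon lines $\omega$,
\begin{equation}\label{eq:ins}
\EE\,e^{-R(\varphi,\varphi)}=\frac{Z[(0,0,\varphi)]}{Z_T}\,,\qquad\EE\,\frac{W(\xi+\omega)}{W(\xi)}=\pi^{-3/2}\int_{\R^3}e^{-r|k|^2}\frac{Z[k\one_\omega]}{Z_T}\,dk\,.
\end{equation}
\end{lemma}

\begin{proof}
First replace $v^2$ by $v_\epsilon^2=\frac\alpha{4\pi^2}\int_\epsilon^\infty e^{-r|k|^2}dr$, which is integrable. We expand $Z[q]$ in the interaction and use Wick's theorem. For given phonons with momenta $k_i$ present during $[s_i,t_i]$, the electron evolves under the time-dependent shift $\mathsf q=q+\sum_ik_i\one_i$.

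We identify $\mathsf q_\perp$ with $\mathsf q_1-i\mathsf q_2$. With the annihilation operator $c=(\Pi_1-i\Pi_2)/\sqrt{2B}$,
$$
|\Pi-\mathsf q_\perp|^2-B=2Bc^*c-\sqrt{2B}\,(\overline{\mathsf q_\perp}\,c+\mathsf q_\perp c^*)+|\mathsf q_\perp|^2\,.
$$
The ground state amplitude of this forced oscillator is $\exp(-\la\mathsf q_\perp,(1-\Gamma)\mathsf q_\perp\ra)$, which has modulus at most $1$. Hence we obtain the absolutely convergent series
$$
Z[q]=\sum_n\frac1{n!}\int e^{-\|\mathsf q_3\|^2-\la\mathsf q_\perp,(1-\Gamma)\mathsf q_\perp\ra}\prod_{i=1}^ne^{-\tau_i}v_\epsilon(k_i)^2\,ds_i\,dt_i\,dk_i\,.
$$
At fixed $r_i$ the integrals over the $k_i$ are Gaussian. For $q=0$ they give $\pi^{3n/2}W(\xi)$. For $q=(0,0,\varphi)$ there is the additional factor $e^{-R(\varphi,\varphi)}$. For $q=k\one_\omega$ the additional factor is $e^{-g|k_\perp|^2-R(\one_\omega,\one_\omega)k_3^2}$, where $g$ is a Schur complement of a real matrix and thus real. Integrating this factor against $\pi^{-3/2}e^{-r|k|^2}dk$ gives $W(\xi+\omega)/W(\xi)$.

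In these three cases all terms are positive, and $\epsilon$ only restricts $\nu$ to $r\ge\epsilon$. So the series converge monotonically as $\epsilon\to0$. Since $|v-v_\epsilon|\le g_\epsilon$, the Hamiltonians converge in the norm resolvent sense by Lemma \ref{lem:Lambda}.
\end{proof}

The definition of the measure immediately gives the Mecke type formula
\begin{equation}\label{eq:mecke}
\EE\sum_i\Theta(\omega_i,\xi-\omega_i)=\EE\int\Theta(\omega,\xi)\,\frac{W(\xi+\omega)}{W(\xi)}\,\nu(d\omega)\,,
\end{equation}
and its analogue for sums over pairs $i\ne j$.

\subsection{The network}

Let $\sigma=R(1,1)\in[0,T]$, and let $j_i$ be the minimizing coefficients in \eqref{eq:R} for $\varphi=1$. Think of $[0,T]$ as a wire with unit resistance per length, with additional resistors $r_i$ between $s_i$ and $t_i$. By Thomson's principle, $\sigma$ is the resistance between $0$ and $T$, and $j_i$ is the current in the $i$-th resistor when the total current is $1$. The current flows from higher to lower potential. So it has no cycles and is a superposition of paths of total weight $1$. Thus
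\begin{equation}\label{eq:current}
|j_i|\le1\,,\qquad\sum_i\tau_ij_i=T-\sigma\,,
\end{equation}
where the identity comes from evaluating the minimum in \eqref{eq:R}.

We put $\kappa=\mathsf S^{-1}$ and $N=\mathsf G^{-1}$. For additional phonon lines $\omega,\omega'$ we write
$$
R_{\omega\omega'}=R_\xi(\one_\omega,\one_{\omega'})\,,\qquad b_\omega=r+R_{\omega\omega}\,,\qquad n_\omega=\frac{\det\mathsf G(\xi)}{\det\mathsf G(\xi+\omega)}\,.
$$
By the Schur complement formula and Cramer's rule, the configuration $\xi+\omega$ has
\begin{equation}\label{eq:one}
\frac{W(\xi+\omega)}{W(\xi)}=\frac{n_\omega}{\sqrt{b_\omega}}\,,\qquad j_\omega=\frac{R_\xi(1,\one_\omega)}{b_\omega}\,,\qquad\kappa_{\omega\omega}=\frac1{b_\omega}\,,\qquad N_{\omega\omega}=n_\omega\,.
\end{equation}
Similarly, with $\Delta=b_\omega b_{\omega'}-R_{\omega\omega'}^2$, the configuration $\xi+\omega+\omega'$ has
\begin{equation}\label{eq:two}
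\kappa_{\omega\omega'}=-\frac{R_{\omega\omega'}}\Delta\,,\qquad\frac{W(\xi+\omega+\omega')}{W(\xi)}\Big(1-\frac{N_{\omega\omega'}N_{\omega'\omega}}{N_{\omega\omega}N_{\omega'\omega'}}\Big)=\frac{n_\omega n_{\omega'}}{\sqrt\Delta}\,.
\end{equation}
The second identity follows from Jacobi's formula for complementary minors. According to it, deleting the rows and columns $\omega,\omega'$ multiplies $\det\mathsf G$ by $N_{\omega\omega}N_{\omega'\omega'}-N_{\omega\omega'}N_{\omega'\omega}$.

We need only one more fact about the magnetic matrix. Let $\hat N_{ij}=\sqrt{r_ir_j}\,N_{ij}$. Then $\hat N=(1+\mathsf A)^{-1}$ with $\mathsf A+\mathsf A^{\rm T}\ge0$. If $x$ is the $i$-th row of $\hat N$, then $|x|^2\le x(1+\mathsf A)x^{\rm T}=\hat N_{ii}$. That is,
\begin{equation}\label{eq:row}
\sum_j\hat N_{ij}^2\le\hat N_{ii}\,.
\end{equation}
In particular, $0<\hat N_{ii}\le1$ and $0<n_\omega\le1/r$.

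\subsection{The main estimate}

A prime on a sum or an integral restricts it to phonon lines with $r\ge r_0$.

\begin{lemma}\label{lem:CR}
For all $T>0$,
$$
\Big(T-\EE\sigma-\EE\sum_{r_i<r_0}\tau_i\Big)_+^2\le\EE\sigma\cdot\EE\int'\frac{\tau^2}{r\,b_\omega^{3/2}}\,\nu(d\omega)\,.
$$
\end{lemma}

\begin{proof}
We use the random test function
$$
\varphi_\xi=\int'\tau\,n_\omega\,b_\omega^{-3/2}\,\one_\omega\,\nu(d\omega)\,.
$$
Since $n_\omega\le1/r$, $b_\omega\ge r$, $\Delta\ge rr'$ and $|R_{\omega\omega'}|\le T$, all the $\nu$-integrals below converge absolutely, uniformly in $\xi$. By the Schwarz inequality,
\begin{equation}\label{eq:CS}
\big(\EE\,R(1,\varphi_\xi)\big)^2\le\EE\sigma\cdot\EE\,R(\varphi_\xi,\varphi_\xi)\,.
\end{equation}
By \eqref{eq:mecke}, \eqref{eq:one} and \eqref{eq:current},
$$
\EE\,R(1,\varphi_\xi)=\EE{\sum_i}'\tau_ij_i\ge T-\EE\sigma-\EE\sum_{r_i<r_0}\tau_i\,.
$$

It remains to bound the last factor in \eqref{eq:CS}. We have
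$$
\frac{R_{\omega\omega'}}{\Delta^{3/2}}=\sum_{l\ge0}c_l\,\frac{R_{\omega\omega'}^{2l+1}}{(b_\omega b_{\omega'})^{l+3/2}}\qquad\text{with }c_0=1\text{ and }c_l>0\,.
$$
The series converges because $R_{\omega\omega'}^2\le(T/(T+r_0))^2b_\omega b_{\omega'}$. By Schur's product theorem, each term is a positive semidefinite kernel. The term $l=0$ is the kernel that appears in $R(\varphi_\xi,\varphi_\xi)$. Using \eqref{eq:two} and the Mecke formula for pairs, we obtain
\begin{align*}
\EE\,R(\varphi_\xi,\varphi_\xi)&\le\EE\int'\!\!\int'\tau\tau'\,n_\omega n_{\omega'}\frac{R_{\omega\omega'}}{\Delta^{3/2}}\,\nu(d\omega)\,\nu(d\omega')\\
&=-\EE{\sum_{i\ne j}}'\tau_i\tau_j\kappa_{ij}\Big(1-\frac{\hat N_{ij}\hat N_{ji}}{\hat N_{ii}\hat N_{jj}}\Big)\,.
\end{align*}
The matrix $\kappa$ is positive definite. Therefore
$$
-{\sum_{i\ne j}}'\tau_i\tau_j\kappa_{ij}\le{\sum_i}'\tau_i^2\kappa_{ii}\,.
$$
Also $\kappa_{ij}^2\le\kappa_{ii}\kappa_{jj}$. By the arithmetic-geometric mean inequality and \eqref{eq:row},
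$$
{\sum_{i\ne j}}'\tau_i\tau_j|\kappa_{ij}|\,\frac{|\hat N_{ij}|}{\hat N_{ii}}\,\frac{|\hat N_{ji}|}{\hat N_{jj}}\le{\sum_i}'\tau_i^2\kappa_{ii}\sum_{j\ne i}\frac{\hat N_{ij}^2}{\hat N_{ii}^2}\le{\sum_i}'\tau_i^2\kappa_{ii}\Big(\frac1{\hat N_{ii}}-1\Big)\,.
$$
We add these two bounds and use \eqref{eq:mecke} and \eqref{eq:one} once more:
$$
\EE\,R(\varphi_\xi,\varphi_\xi)\le\EE{\sum_i}'\frac{\tau_i^2\kappa_{ii}}{r_iN_{ii}}=\EE\int'\frac{\tau^2}{r\,n_\omega b_\omega}\cdot\frac{n_\omega}{\sqrt{b_\omega}}\,\nu(d\omega)\,.
$$
The magnetic factor $n_\omega$ cancels, and the lemma follows.
\end{proof}

\subsection{The limit of large times}

We divide the inequality of Lemma \ref{lem:CR} by $T^2$ and let $T\to\infty$ at fixed $\alpha$ and $B$. Put $c_0=\la\Phi_0,\psi\ra>0$ and $\phi_s=e^{-s(H-E)}\Phi_0$. By Proposition \ref{pro:gs}, $\phi_s\to c_0\psi$ as $s\to\infty$, and $e^{TE}Z_T\to c_0^2$. Moreover,
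\begin{equation}\label{eq:Zk}
e^{TE}Z[k\one_\omega]=\la\phi_{T-t},e^{-\tau(H_k-E)}\phi_s\ra\,.
\end{equation}

\emph{The resistance.} The ground state of $H(p)$ is continuous in $p$ near $0$ and is separated by a uniform gap. So \eqref{eq:ins} gives, for every $p\in\R$,
$$
\EE\,e^{-p^2\sigma/T}=Z_T^{-1}\la\Phi_0,e^{-TH(p/\sqrt T)}\Phi_0\ra\to e^{-p^2/2m}\,.
$$
Hence $\sigma/T\to1/(2m)$ in probability. Since $0\le\sigma/T\le1$,
\begin{equation}\label{eq:lim1}
T^{-1}\EE\sigma\to\frac1{2m}\,.
\end{equation}

\emph{The main term.} We write $b_\omega^{-3/2}=\frac2{\sqrt\pi}\int_\R k^2e^{-k^2(r+R_{\omega\omega})}dk$. By \eqref{eq:ins} and \eqref{eq:Zk}, $\EE\,e^{-k^2R_{\omega\omega}}$ tends to $\la\psi,e^{-\tau(H(k)-E)}\psi\ra$ when $s$ and $T-t$ tend to infinity. It is bounded by $1$. Since $\int_0^\infty\tau^2e^{-\tau x}d\tau=2x^{-3}$, dominated convergence gives
\begin{equation}\label{eq:lim2}
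\frac1T\,\EE\int'\frac{\tau^2}{r\,b_\omega^{3/2}}\,\nu(d\omega)\to\frac\alpha\pi\int_\R k^2\,\ell(r_0k^2)\,M(k)\,dk\,.
\end{equation}

\emph{The phonon lines with $r<r_0$.} By \eqref{eq:mecke}, \eqref{eq:ins} and \eqref{eq:Zk},
$$
\EE\sum_{r_i<r_0}\tau_i=\frac1{e^{TE}Z_T}\iint_{0<s<t<T}\tau e^{-\tau}\int_{\R^3}g_{r_0}(k)^2\,\la\phi_{T-t},e^{-\tau(H_k-E)}\phi_s\ra\,dk\,ds\,dt\,.
$$
We bound the matrix element by the mean of the two diagonal ones. In each of them we integrate over $\tau$ with the vector held fixed, which produces the operator $(H_k-E+1)^{-2}$. By \eqref{eq:coer},
$$
(H_k-E+1)^{-2}\le(H_k-E+1)^{-1}\le C\lambda^2(D_k+\lambda^2)^{-1}\,.
$$
Since $T^{-1}\int_0^T\|\phi_s\|^2ds\to c_0^2$, it follows from \eqref{eq:Lambda} that
\begin{equation}\label{eq:lim3}
\limsup_{T\to\infty}\frac1T\,\EE\sum_{r_i<r_0}\tau_i\le C\lambda^2\Lambda_\lambda(g_{r_0})\le C\alpha\lambda(r_0B)^{1/4}\,.
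\end{equation}

Inserting \eqref{eq:lim1}, \eqref{eq:lim2} and \eqref{eq:lim3} into Lemma \ref{lem:CR}, we obtain Proposition \ref{pro:main}.\qed


\begin{thebibliography}{BMSV23}

\bibitem[BMSV23]{BMSV} R. Bazaes, C. Mukherjee, M. Sellke, S. R. S. Varadhan, \textit{Effective mass of the Fr\"ohlich polaron and the Landau--Pekar--Spohn conjecture}. arXiv:2307.13058.

\bibitem[BP23]{BP} V. Betz, S. Polzer, \textit{Effective mass of the polaron: a lower bound}. Comm. Math. Phys. \textbf{399} (2023); arXiv:2201.06445.

\bibitem[Bro24]{Br} M. Brooks, \textit{Proof of the Landau--Pekar formula for the effective mass of the polaron at strong coupling}. arXiv:2409.08835.

\bibitem[BS24]{BS} M. Brooks, R. Seiringer, \textit{The Fr\"ohlich polaron at strong coupling: Part II. Energy-momentum relation and effective mass}. Publ. Math. IH\'ES \textbf{140} (2024).

\bibitem[CL82]{CL} T. Cazenave, P.-L. Lions, \textit{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}. Comm. Math. Phys. \textbf{85} (1982), 549--561.

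\bibitem[FG15]{FG} R. L. Frank, L. Geisinger, \textit{The ground state energy of a polaron in a strong magnetic field}. Comm. Math. Phys. \textbf{338} (2015), 1--29; arXiv:1303.2382.

\bibitem[FS14]{FS} R. L. Frank, B. Schlein, \textit{Dynamics of a strongly coupled polaron}. Lett. Math. Phys. \textbf{104} (2014), 911--929.

\bibitem[Fro74]{Fr} J. Fr\"ohlich, \textit{Existence of dressed one electron states in a class of persistent models}. Fortschr. Phys. \textbf{22} (1974), 159--198.

\bibitem[GL88]{GL} B. Gerlach, H. L\"owen, \textit{Proof of the nonexistence of formal phase transitions in polaron systems, exposed to a homogeneous magnetic field}. Phys. Scripta \textbf{37} (1988), 925--929.

\bibitem[Gha18]{Gh} R. Ghanta, \textit{Ground state of the polaron hydrogenic atom in a strong magnetic field}. arXiv:1811.12325.

\bibitem[Gro76]{Gr} E. P. Gross, \textit{Strong coupling polaron theory and translational invariance}. Ann. Phys. \textbf{99} (1976), 1--29.

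\bibitem[Kat76]{Ka} T. Kato, \textit{Perturbation theory for linear operators}, second ed., Springer, 1976, Chapter VII.

\bibitem[KLS92]{KLS} E. A. Kochetov, H. Leschke, M. A. Smondyrev, \textit{Diagrammatic weak-coupling expansion for the magneto-polaron energy}. Z. Phys. B \textbf{89} (1992), 177--186.

\bibitem[LP48]{LP} L. D. Landau, S. I. Pekar, \textit{Effective mass of a polaron}. Zh. Eksp. Teor. Fiz. \textbf{18} (1948), 419--423.

\bibitem[Lar85]{La} D. M. Larsen, Phys. Rev. B \textbf{32} (1985), 2657.

\bibitem[LS20]{LS} E. H. Lieb, R. Seiringer, \textit{Divergence of the effective mass of a polaron in the strong coupling limit}. J. Stat. Phys. \textbf{180} (2020), 23--33.

\bibitem[LT97]{LT} E. H. Lieb, L. E. Thomas, \textit{Exact ground state energy of the strong-coupling polaron}. Comm. Math. Phys. \textbf{183} (1997), 511--519.

\bibitem[LY58]{LY} E. H. Lieb, K. Yamazaki, \textit{Ground-state energy and effective mass of the polaron}. Phys. Rev. \textbf{111} (1958), 728--733.

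\bibitem[Low88]{Lo} H. L\"owen, \textit{Spectral properties of an optical polaron in a magnetic field}. J. Math. Phys. \textbf{29} (1988), 1498--1504.

\bibitem[MV20]{MV} C. Mukherjee, S. R. S. Varadhan, \textit{Identification of the polaron measure I: Fixed coupling regime and the central limit theorem for large times}. Comm. Pure Appl. Math. \textbf{73} (2020), 350--383.

\bibitem[Pol23]{Po} S. Polzer, \textit{Renewal approach for the energy-momentum relation of the Fr\"ohlich polaron}. Lett. Math. Phys. \textbf{113} (2023).

\bibitem[Pol26]{Po2} S. Polzer, \textit{Lower bound on the energy-momentum relation of the polaron}. arXiv:2607.05286.

\bibitem[Sel24]{Se} M. Sellke, \textit{Almost quartic lower bound for the Fr\"ohlich polaron's effective mass via Gaussian domination}. Duke Math. J. \textbf{173} (2024); arXiv:2212.14023.

\bibitem[Spo87]{Sp} H. Spohn, \textit{Effective mass of the polaron: a functional integral approach}. Ann. Phys. \textbf{175} (1987), 278--318.

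\bibitem[vSN41]{Na} B. v. Sz. Nagy, \textit{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}. Acta Sci. Math. (Szeged) \textbf{10} (1941), 64--74.

\end{thebibliography}
\end{document}
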